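\documentclass[12pt]{iopart}

\usepackage{iopams}
\usepackage{amssymb}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\p{\partial}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\sgn{\mathop{\rm sgn}\nolimits}
\def\Cp{\mathbb{C}_+}
\def\R{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Relaxation of nonlinear BCS oscillations in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlinear oscillations of the mean-field Richardson-Gaudin model relax when its spectral curve is deformed. Teodorescu obtained a relaxation law in the elliptic case by formal averaging. We treat every genus, with proofs, for discrete and continuous spectra. When the inverse coupling $1/g$ grows linearly in time, the final distribution is found exactly for every initial state and every rate. For a general slow ramp, which is not integrable, the spectral function is shown to obey a Whitham equation as long as its roots stay simple and away from the real axis. No non-resonance condition is needed, nor any relation between the rate and the level spacing. Under explicit conditions on the initial state, the modulation extends to all couplings. The $j$th cut then closes linearly in $g$ for a discrete spectrum, and with exponent $-1/(g\rho_j)$ for a continuous one.
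\end{abstract}

\section{Introduction}

The reduced BCS hamiltonian is integrable \cite{Richardson,Gaudin}, and so is its mean-field limit, a system of classical pseudospins \cite{Anderson}. After a sudden change of the interaction, the gap function $\Delta$ can oscillate nonlinearly \cite{BLS}. The oscillations are governed by a conserved spectral function \cite{YAKE}. In the continuum limit, the surviving frequencies are associated with its isolated complex roots \cite{YTA,YDGF}.

A perturbation of the hamiltonian makes these roots move. In \cite{T}, Teodorescu proposed to describe the resulting relaxation by isomonodromic deformations and Whitham averaging. He modeled the genus one sector by Painlev\'e II, obtained formally a $1/t$ decay of the elliptic contribution to $\log|\Delta|$, and left higher genus open. Formal modulation equations for isomonodromic systems with finitely many poles had been derived in \cite{Takasaki,Krichever}.

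Later exact results concern the coupling $g\propto 1/t$, which is integrable even at the quantum level \cite{SYCPS,Y18}. Zabalo, Wu, Pixley and Yuzbashyan \cite{ZWPY} found the late-time quantum and mean-field states evolving from the ground state at infinite coupling. Higher spins and three-component pairing are treated in \cite{Barik,Kattel}. In the initial state of \cite{ZWPY} all classical spins are parallel, so there are no nonlinear oscillations to relax. For two levels, general initial states are covered by the connection formulae for Painlev\'e V \cite{AK,Shimomura}. For other slow ramps, adiabatic conservation of the quasiparticle distribution has been discussed in \cite{Kennes}. General multi-frequency averaging theorems \cite{LM} discard initial conditions affected by resonances and fix the number of degrees of freedom. We know of no earlier proof for oscillating states that survives the continuum limit.

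In this paper we perturb the BCS hamiltonian itself, through the coupling or a uniform dilation of the levels. Theorem~\ref{exact} gives the final state of the isomonodromic ramp for any spectrum and any initial state. Theorem~\ref{averaging} justifies the Whitham equation for arbitrary slow ramps, in any genus and for any number of levels. Theorems~\ref{global} and~\ref{relax} continue its solution to all couplings and give the relaxation law of every cut.

\section{The Richardson-Gaudin model with variable coupling}

\subsection{Mean-field equations and the spectral function}

The single-particle levels are described by a positive measure $\mu$ on $[-D,D]$, of mass at most $M$. Each level carries a spin $\vec S(\epsilon,t)\in\R^3$ with $|\vec S|\le1$. An $n$-level system has $\mu=\sum w_j\delta_{\epsilon_j}$ and unit spins. We put $b=2/g$ and let $b(t)>0$ be locally Lipschitz. The equations of motion are
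\beq\label{bloch}
\p_t\vec S=2(\epsilon\hat z-\vec\Delta)\times\vec S,\qquad
\vec\Delta=\frac1b\int(S^x,S^y,0)\,d\mu .
\eeq
Spin lengths are conserved, so the solution exists for all times. We write $S^\pm=S^x\pm iS^y$, and similarly for other vectors, and $\Delta=\Delta^-$.

A perturbation $\epsilon\to a(t)\epsilon+c(t)$ of the levels, with $a>0$, is included. A rotating frame removes $c$, and the new time $\int a\,dt$ turns $a$ into the replacement $b\to ab$.

Throughout, $\lambda=x+is$, $\Cp$ is the half-plane $s>0$, and $\delta$ is the distance from $\lambda$ to the support of $\mu$. The Lax vector and the spectral function \cite{YAKE} are
\beq
\vec L=b\hat z+\vec K,\qquad \vec K=\int\frac{\vec S\,d\mu}{\epsilon-\lambda},\qquad q=\vec L\cdot\vec L .
\eeq
With $\vec B=2(\lambda\hat z-\vec\Delta)$, equation (\ref{bloch}) gives
\beq\label{lax}
\p_t\vec L=\vec B\times\vec L+\dot b\,\hat z,\qquad \p_tq=2\dot b\,L^z .
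\eeq
The associated linear problem is
\beq\label{bdg}
\p_t\chi=A\chi,\qquad A=-\frac i2\vec B\cdot\vec\sigma .
\eeq
If $\vec\xi=\langle\chi,\vec\sigma\chi\rangle/|\chi|^2$ is the unit Bloch vector of $\chi$, then
\beq\label{growth}
\p_t\log|\chi|=s\,\xi^z .
\eeq
Thus the growth rate never exceeds $\Im\lambda$, whatever the spins do. Most of what follows rests on this bound.

\subsection{Switching off the pairing interaction}

In the region $b\delta\ge4M$ we have $|q/b^2-1|\le9/16$. Hence $y=\sqrt q$ has a branch with $|y-b|\le0.34\,b$. Since $y-L^z=K^+K^-/(y+L^z)$,
\beq\label{far}
|y-L^z|\le\frac{M^2}{1.4\,b\delta^2},\qquad
\frac{L^z}{y}=1-\frac{|\Delta|^2}{2\lambda^2}+O(\lambda^{-3}).
\eeq

\begin{lemma}\label{off}
Suppose that $b$ is nondecreasing for $t\ge t_1$ and tends to infinity. Then $S^z(\cdot,t)$ converges weak-$*$ in $L^\infty(\mu)$ to a function $f$, the final distribution. For $t\ge t_1$ and $b\delta\ge4M$,
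\beq\label{tail}
|y-b-K_\infty|\le\frac{2M^2}{b\delta^2},\qquad K_\infty=\int\frac{f\,d\mu}{\epsilon-\lambda}.
\eeq
\end{lemma}

\begin{proof}
By (\ref{lax}) and (\ref{far}), $|\p_t(y-b)|=\dot b\,|L^z-y|/|y|\le2M^2\dot b/(b\delta)^2$. So $y-b$ converges at the stated rate, and by (\ref{far}) $K^z$ has the same limit. The functions $1/(\epsilon-\lambda)$, $\lambda\notin\R$, span a dense subspace of $L^1(\mu)$, and $|S^z|\le1$.
\end{proof}

\subsection{Exact solution of the isomonodromic ramp}

Let $b=b_0+\nu t$ with $\nu>0$. Equivalently, $g$ is fixed and the levels are dilated exponentially. Then (\ref{lax}) is the compatibility condition \cite{JMU} of (\ref{bdg}) and
\beq\label{iso}
\nu\,\p_\lambda\psi=-i\,\vec L\cdot\vec\sigma\,\psi .
\eeq
The coefficient of (\ref{iso}) is holomorphic at infinity, with leading term $-ib\sigma_3$. By the standard theory of irregular singular points \cite{Wasow}, there is a unique solution with
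\beq
\psi=e^{i\Theta/\nu}\left[(0,1)^t+O(1/\lambda)\right],\qquad
\Theta=b\lambda-\int S^z\log(\lambda-\epsilon)\,d\mu ,
\eeq
as $\lambda\to\infty$ in the closed upper half-plane. Here $0\le\arg(\lambda-\epsilon)\le\pi$.

\begin{theorem}\label{exact}
For every $\mu$, every initial state and every $\nu>0$, the final distribution is determined by the solution $\psi$ at $t=0$:
\beq\label{connection}
\pi\int_{(x,\infty)}f\,d\mu=\nu\log|\psi(x+i0,0)| .
\eeq
This holds whenever $\log|x-\epsilon|$ is $\mu$-integrable, hence for almost every real $x$.
\end{theorem}

\begin{proof}
Let $G(\lambda,t)$ be the propagator of (\ref{bdg}). By compatibility, $G\psi(\cdot,0)$ solves (\ref{iso}) at time $t$. By (\ref{growth}), it is $O(e^{(t-b_0/\nu)s})$ on the imaginary axis. A solution independent of $\psi(\cdot,t)$ grows there like $e^{(t+b_0/\nu)s}$. Hence $G\psi(\cdot,0)=c(t)\psi(\cdot,t)$. On $(D,\infty)$, equation (\ref{iso}) preserves the norm, so $|\psi|=1$ there. As $G$ is unitary for real $\lambda$, we get $|c|=1$.

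Fix $x$ as in the statement and put $k(s)=\int|\epsilon-x-is|^{-1}d\mu$. This function is decreasing, integrable on $(0,1)$ and at most $M/s$. It bounds $|K^z|$ and $|K^\pm|$ on the ray above $x$ at all times. So $\psi(x+i0,t)$ exists and is nonzero, and its norm is independent of $t$.

We compute this norm as $t\to\infty$. On the ray, $r=\psi_1/\psi_2$ satisfies
\beq
\nu\,\p_sr=2br+(2K^zr+K^--K^+r^2),\qquad r(\infty)=0 .
\eeq
While $|r|\le1$, the bracket is at most $4k$. Integrating downwards from $s=\infty$ gives
\beq
|r(s)|\le\min\{\kappa,\,2k(s)/b\},\qquad
\kappa=\frac4\nu\int_0^\infty e^{-2bs/\nu}k(s)\,ds .
\eeq
By dominated convergence, $\kappa\to0$ as $b\to\infty$. The bound therefore holds on the whole ray for large $t$. Since $\p_s(\nu\log\psi_2-i\Theta)=K^+r$, we obtain, uniformly in $s>0$,
\beq
\left|\nu\log|\psi|+\Im\Theta\right|\le\kappa\int_0^1k\,ds+\frac{2M^2}{b}+\nu\kappa^2\to0 .
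\eeq
Finally, $-\Im\Theta(x+i0)=\pi\int_{(x,\infty)}S^zd\mu$, and Lemma~\ref{off} applies.
\end{proof}

For an $n$-level system, $|\psi|$ is constant between the levels, and
\beq
f_j=\frac{\nu}{\pi w_j}\log\frac{|\psi(\epsilon_j-0,0)|}{|\psi(\epsilon_j+0,0)|}.
\eeq
Since $\p_tS_j^-=-2i\epsilon_jS_j^-+O(1/t)$, it follows that
\beq\label{decay}
\Delta(t)=\frac1{\nu t}\left[\sum_{j=1}^nw_j\sqrt{1-f_j^2}\;e^{-2i\epsilon_jt-i\phi_j(t)}+o(1)\right],
\eeq
with real phases satisfying $\dot\phi_j=O(1/t)$. All the modes present decay at the same rate. If there are at least two, the oscillation of $\log|\Delta|$ does not die out, in contrast with the model of \cite{T}.

\paragraph*{Note} Suppose that $\mu$ has no atoms, the initial spins are parallel unit vectors, and $b_0\to0$. Then (\ref{iso}) is solved by a matrix exponential, and (\ref{connection}) gives $f(x)=\tanh[2\pi\mu((x,\infty))/\nu+{\rm const}]$. Up to normalization, this is the distribution of \cite{ZWPY}.

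\section{The effect of slow perturbations}

\subsection{The reduced curve and the modulation equation}

Let $Q$ be holomorphic in $\Cp$, with a positive limit at infinity. We call $Q$ {\it regular} if its roots are simple and $|Q|$ is bounded below outside a compact subset of $\Cp$. The roots $E_1,\dots,E_N\in\Cp$ define
\beq
R=\prod_{j=1}^N(\lambda-E_j)(\lambda-\bar E_j),\qquad Y=\sqrt{Q/R},\qquad y=Y\sqrt R .
\eeq
The function $Y$ is single-valued in $\Cp$; we choose its sign so that $\lambda^NY$ has a positive limit at infinity. On the real axis we take $\sqrt R>0$. The {\it reduced curve} is the Riemann surface of $\sqrt R$, of genus $N-1$. We also use the factorization
\beq\label{factor}
Q={\cal B}F^2,\qquad {\cal B}=\prod_j\frac{\lambda-E_j}{\lambda-\bar E_j},\qquad F=Y\prod_j(\lambda-\bar E_j).
\eeq

There is a unique monic polynomial $P$ of degree $N$ for which $dp=P\,d\lambda/\sqrt R$ has no residues and only real periods. This is the real-normalized quasimomentum \cite{K88}. Uniqueness holds because a holomorphic differential with real periods vanishes, and it shows that $P$ is real. We define ${\cal D}$ by
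\beq
\frac{dp}{d\lambda}=1-\frac{{\cal D}}{2\lambda^2}+O(\lambda^{-3}).
\eeq
The function $\Gamma=\Im\int_{E_1}^\lambda dp$ is single-valued on the curve and odd under the exchange of sheets. (For $N=0$, put $\Gamma=\pm s$.) It vanishes at the branch points and, by reflection symmetry, on the real axis. As $|\Gamma|$ is subharmonic in $\Cp$, the maximum principle gives $|\Gamma|\le s$.

The modulation equation is
\beq\label{whitham}
\p_bQ=2PY,\qquad\hbox{that is,}\qquad \p_b\,(y\,d\lambda)=dp .
\eeq
It has the standard Whitham form \cite{FFM,Takasaki}. Here, however, $Q$ need not be algebraic, and may be singular on the whole spectrum.

Fix a regular initial value $q_0$ with $q_0(\infty)=b_0^2$, and let $F_0$ be its factor in (\ref{factor}). Put $\omega=|F_0|^2/\inf|F_0|^2\ge1$. Let $X$ be the real Banach space of holomorphic functions on $\Cp$ with a real limit at infinity and finite norm $\|Q\|=\sup|Q|/\omega$. Let ${\cal U}\subset X$ consist of the regular $Q$ for which $|Q|/\omega$ is bounded below outside a compact set. The next three lemmas are proved in the Appendix.

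\begin{lemma}\label{ode}
The set ${\cal U}$ is open, and $Q\mapsto PY$ is locally Lipschitz from ${\cal U}$ to $X$.
\end{lemma}

Hence (\ref{whitham}) has a unique solution $Q(\cdot,b)\in{\cal U}$ with $Q(\cdot,b_0)=q_0$, on a maximal open interval $I\subset(0,\infty)$. It satisfies $Q(\infty,b)=b^2$.

We call two holomorphic functions $q\not\equiv0$ and $\ell$ on $\Cp$ an {\it averaged pair} if the surface $\{y^2=q\ne0\}$ carries an odd function $\gamma$ with
\beq\label{pair}
|\gamma|\le s,\qquad d\gamma=\Im(\ell\,d\lambda/y).
\eeq
For example, $(Q,PY)$ is an averaged pair, with $\gamma=\Gamma$.

\begin{lemma}\label{ident}
If $(q,\ell)$ is an averaged pair, $q$ is regular and $\ell/y=1+O(\lambda^{-2})$ at infinity, then $\ell=PY$.
\end{lemma}

\begin{lemma}\label{apriori}
Let $\p_Tq=2\beta'(T)\ell$ on a bounded interval, with $\beta$ Lipschitz and $q(\cdot,0)=q_0$. Suppose that $(q,\ell)$ is an averaged pair for almost every $T$, and that $|q|/(\omega+s^{-2})$ is bounded on compact subintervals. Then, on the whole interval,
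\beq\label{lip}
|q(\lambda,T)-q(\lambda,T')|\le C\,\omega(\lambda)^{5/6}\,|T-T'| .
\eeq
\end{lemma}

Estimate (\ref{lip}) holds up to the real axis. It prevents new roots from emerging out of the continuum while $q$ is regular.

\subsection{Averaging in arbitrary genus}

\begin{theorem}\label{averaging}
Let $\beta$ be a positive Lipschitz function on $[0,T_1]$, with $\beta(0)=b_0$. For a sequence $\nu\to0$, take any solutions $(\mu_\nu,\vec S_\nu)$ of (\ref{bloch}) with $b=\beta(\nu t)$ and common bounds $D$, $M$. Suppose that their initial spectral functions converge, locally uniformly in $\Cp$, to a regular function $q_0$. If $\beta$ takes its values in $I$, then
\beq
q_\nu(\lambda,T/\nu)\to Q(\lambda,\beta(T)),\qquad |\Delta_\nu(T/\nu)|^2\rightharpoonup{\cal D}(\beta(T)).
\eeq
The first limit is uniform in $T$ and locally uniform in $\lambda$. The second is weak-$*$ in $L^\infty(0,T_1)$.
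\end{theorem}

The levels may be fixed, or may tend to a continuum at any speed. The ramp need not be monotone. In particular, a slow cycle within $I$ restores the whole spectral function in the limit, and with it the energy.

\begin{proof}
{\it Compactness.} We have $|L^z_\nu|\le\beta+M/s$ and $\p_Tq_\nu=2\beta'L^z_\nu$. Along a subsequence, $q_\nu\to q$ locally uniformly, and $L_\nu^z\rightharpoonup\ell$ locally weak-$*$ in $(\lambda,T)$. The limits are holomorphic in $\lambda$, and $\p_Tq=2\beta'\ell$. By (\ref{far}), $\ell/y=1+O(\lambda^{-2})$. It suffices to identify $q$ and $\ell$ for every such subsequence.

{\it A local conservation law.} Where $q_\nu\ne0$, put $\vec n=\vec L/y_\nu$ with $y_\nu^2=q_\nu$. The matrix $\vec n\cdot\vec\sigma$ has eigenvalues $\pm1$. Let $\vec\xi_\pm$ be the Bloch vectors of its eigenvectors; they are smooth functions of $\vec n$.

Suppose first that $\dot b=0$. The projector $\Pi=(1+\vec n\cdot\vec\sigma)/2$ obeys $\p_t\Pi=[A,\Pi]$. So we can write locally $\Pi=\varphi\tilde\varphi$, with a column $\varphi$ and a row $\tilde\varphi$ holomorphic in $\lambda$, such that $\tilde\varphi\varphi=1$, $\p_t\varphi=A\varphi$ and $\p_t\tilde\varphi=-\tilde\varphi A$. Let $d$ denote the differential in $\lambda$. From $\p_\lambda A=-i\sigma_3$ and (\ref{growth}),
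\beq
\p_t(\tilde\varphi\,d\varphi)=-in^zd\lambda,\qquad \p_t\log|\varphi|=s\,\xi^z_+ .
\eeq
Differentiating $\varphi=\Pi\varphi$ gives
\beq
d\log|\varphi|=\Re(\tilde\varphi\,d\varphi)+\frac12\,\vec\xi_+\cdot\Re d\vec n .
\eeq
We equate the mixed derivatives of $\log|\varphi|$ and take the part that is odd in $\vec n$. The result is
\beq\label{law}
d\gamma_\nu=\Im(n^zd\lambda)+\p_t\alpha,
\eeq
where
\beq
\gamma_\nu=\frac s2(\xi_+^z-\xi_-^z),\qquad \alpha=\frac14(\vec\xi_++\vec\xi_-)\cdot\Re d\vec n .
\eeq
This is a form of the relation between the Lyapunov exponent and the averaged Green function \cite{JM}.

Equation (\ref{law}) is a pointwise identity in $\vec L$, $\p_\lambda\vec L$ and their time derivatives. On a compact set where $q\ne0$, the form $\alpha$ is a smooth function of bounded quantities. The term $\dot b\hat z$ in (\ref{lax}) therefore adds only $O(\nu)$ to (\ref{law}). Moreover, $\p_t\alpha=\nu\,\p_T\alpha\to0$ as a distribution.

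The product $y_\nu\gamma_\nu$ does not depend on the branch and is bounded by $s|y_\nu|$. Take a weak-$*$ limit of it and divide by $y$. This gives an odd function $\gamma$ satisfying (\ref{pair}) for almost every $T$. Hence $(q,\ell)$ is an averaged pair.

{\it Continuation.} Since $|q|\le(\beta+M/s)^2$, Lemma~\ref{apriori} applies, and $T\mapsto q(\cdot,T)$ is Lipschitz in $X$. Let $T_0$ be the largest time such that $q=Q(\cdot,\beta(T))$ on $[0,T_0]$. For $T$ near $T_0$ we have $q\in{\cal U}$, and Lemma~\ref{ident} gives $\p_Tq=2\beta'PY$. The function $Q(\cdot,\beta(T))$ solves the same equation. By Lemma~\ref{ode} and Gronwall's inequality, $T_0=T_1$.

Finally, $\ell/y=dp/d\lambda$. Comparing the coefficients of $\lambda^{-2}$ with (\ref{far}) gives the limit of $|\Delta_\nu|^2$.
\end{proof}

\subsection{Topological invariants of the modulation}

Near the real axis, $\p_by=P/\sqrt R$ is analytic, and it is real on the axis. So, wherever the boundary value exists,
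\beq
v(x)=\Im y(x+i0,b)
\eeq
is independent of $b$. In the steady states of \cite{YDGF}, $|v|/\pi$ is the density of levels times the magnitude of the spin projection on the local field. Theorem~\ref{averaging} thus includes the adiabatic invariance of the quasiparticle distribution.

The roots carry further invariants. The form $\theta_b=\Im(y\,d\lambda)$ is defined up to sign. The curves along which it vanishes are the trajectories of the quadratic differential $Q\,d\lambda^2$ \cite{Strebel}. Define the pseudo-distance
\beq
d_b(\lambda,\lambda')=\inf\int_\lambda^{\lambda'}|\theta_b|,
\eeq
where the infimum is over paths in $\Cp$. We extend it by continuity to real points where possible. A subscript $0$ refers to $b=b_0$.

\begin{lemma}\label{isotopy}
For each $b\in I$ there is a diffeomorphism $\Phi_b$ of $\Cp$ with $\Phi_b^*\theta_b=\pm\theta_0$. It extends to a homeomorphism of the closed half-plane which fixes every real point, and it changes $\Im\lambda$ by a bounded factor. In particular, the distances $d_b$ between roots and real points do not depend on $b$.
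\end{lemma}

\begin{proof}
We use Moser's argument \cite{Moser}. Near $E_j$, let $p_j=\int_{E_j}^\lambda dp$, so that $\Im p_j=\Gamma$. Let $\zeta_j$ be smooth cut-off functions, equal to one near $E_j(b)$ and supported in small disjoint discs. Put
\beq
V=-\frac{i\Gamma+\sum_j\zeta_j\Re p_j}{y}.
\eeq
Numerator and denominator are both odd, so $V$ is a vector field on $\Cp$. Near $E_j$ it equals $-p_j/y$, which is holomorphic. On compact subintervals of $I$ we have $|V|\le Cs$. Its flow $\Phi_b$, with $b$ as time, is therefore complete and has the stated boundary behavior.

The form $\theta_b$ is closed, so its Lie derivative along $V$ is $d\Im(yV)=-d\Gamma$. By (\ref{whitham}), this cancels $\p_b\theta_b=d\Gamma$.
\end{proof}

We now consider two classes of regular initial data.
\begin{itemize}
\item[(D)] $q_0$ is the spectral function of an $n$-level system. We put $\Sigma=\{\epsilon_j\}$.
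\item[(C)] $q_0$ is continuous up to the real axis, except on a finite set $\Sigma$ of band edges. At each $e\in\Sigma$, the ratio $q_0(\lambda)/\log^2|\lambda-e|$ has a positive limit. The set $\Sigma\cup\{x:q_0(x)>0\}$ is a finite union of disjoint closed intervals, where points and half-lines are allowed. The function $\Im q_0$ is negative just to the left of each interval, and positive just to the right.
\end{itemize}
The last condition says that the Nyquist curve $x\mapsto q_0(x)$ crosses the positive axis only counterclockwise. We call the roots {\it separated} if $d_0(E_i,E_j)>0$ for $i\ne j$.

\begin{theorem}\label{global}
In cases {\rm(D)} and {\rm(C)}, an endpoint of $I$ in $(0,\infty)$ can only be a collision of two roots with $d_0(E_i,E_j)=0$. If the roots are separated, then $I=(0,\infty)$.
\end{theorem}

\begin{proof}
{\it Caps.} Let $J$ be one of the intervals in (C), or a component of $\R\setminus\Sigma$ in (D). Choose the branch with $\Re y_0>0$ near $J$, and let $u=\Im\int y_0\,d\lambda$ vanish on $J$.

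In case (C), take a thin rectangle over a slightly larger interval. The function $u$ increases upwards. By the sign condition, it is positive on the base outside $J$. In case (D), take a thin triangle with base $J$, or a half-strip with a slanted end if $J$ is a half-line. Along a side which meets the axis at $\epsilon_j$ at an angle $\phi$, the function $u$ tends to $w_j\phi>0$.

In both cases, $u>0$ inside the region and $u\ge2h$ on its sides in $\Cp$, for some $h>0$. The part ${\cal N}$ of the region where $u<h$ is called the {\it cap} of $J$. It has no roots, and it contains a half-disc about each point of $J$. On $\p{\cal N}\cap\Cp$ we have $u=h$. Consequently
\beq\label{cap}
d_0(J,E_j)\ge h\qquad\hbox{for all }j .
\eeq

{\it The limit at an endpoint.} Let $b_*\in(0,\infty)$ be an endpoint of $I$. By Lemma~\ref{apriori}, $Q(\cdot,b)$ converges in $X$ to a function $Q_*$, and $|Q_*-q_0|\le C\omega^{5/6}$. Since $\omega\to\infty$ at $\Sigma$, the ratio $|Q_*|/\omega$ is bounded below near $\Sigma$. The same is true near infinity.

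At the other real points, $y(\cdot,b)-y_0$ is analytic, so each $Q(\cdot,b)$ is continuous up to the axis. Its uniform limit $Q_*$ is continuous as well. If $v(x)\ne0$, then $|Q_*(x)|\ge v(x)^2>0$.

It remains to consider a point $x\notin\Sigma$ of some interval $J$. By Lemma~\ref{isotopy}, $u_b=u\circ\Phi_b^{-1}$ has differential $\pm\theta_b$, so it is harmonic in $\Phi_b({\cal N})$. It is positive, tends to zero at $x$, and equals $h$ on the boundary of $\Phi_b({\cal N})$ in $\Cp$. Its gradient has modulus $|Q|^{1/2}$, which is bounded near $x$ uniformly as $b\to b_*$. Hence $\Phi_b({\cal N})$ contains a half-disc about $x$ whose radius is independent of $b$.

On this half-disc, a subsequence of $u_b$ converges to a harmonic function $u_*\ge0$, with $u_*(x)=0$ and $|\nabla u_*|^2=|Q_*|\not\equiv0$. Hopf's lemma gives $u_*(x+is)\ge cs$ for small $s$, with $c>0$. Therefore $Q_*(x)\ne0$.

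Thus $|Q_*|/\omega$ is bounded below outside a compact subset of $\Cp$. By maximality of $I$, $Q_*\notin{\cal U}$, so $Q_*$ has a multiple root. Two roots $E_i(b)$, $E_j(b)$ tend to it, and $d_0(E_i,E_j)=d_b(E_i(b),E_j(b))\to0$.
\end{proof}

\subsection{Asymptotic behavior of the modulated solutions}

The final state is read off from the trajectories of $q_0$, through
\beq\label{height}
U(x)=\lim_{\Im\lambda\to\infty}\left[d_0(x,\lambda)-d_0(D+1,\lambda)\right].
\eeq
This limit exists. Indeed, by (\ref{far}), the primitive $\Im\int y\,d\lambda$ is bounded on high horizontal lines and increases upwards at a rate at least $b/2$. High trajectories are therefore graphs over the whole real axis. Above any one of them, the bracket in (\ref{height}) is constant. By Lemma~\ref{isotopy}, $U$ is unchanged if $d_0$ is replaced by $d_b$.

\begin{theorem}\label{relax}
Assume {\rm(D)} or {\rm(C)}, with separated roots. In Theorem~\ref{averaging}, let $\beta>0$ be locally Lipschitz on $[0,\infty)$, eventually nondecreasing and unbounded. Then the final distributions $f_\nu\mu_\nu$ converge weakly to the signed measure $m$ given by
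\beq\label{final}
\pi\,m((x,\infty))=U(x)\qquad\hbox{for almost every }x .
\eeq
As $g=2/b\to0$, the half-widths $\eta_j=\Im E_j(b)$ of the cuts behave as follows.
\begin{itemize}
\item[a)] In case {\rm(D)}, the numbers $f_j=m(\{\epsilon_j\})/w_j$ lie in $(-1,1)$, and after relabeling the roots
\beq\label{lawD}
E_j=\epsilon_j+\frac{gw_j}{2}\left(f_j+i\sqrt{1-f_j^2}\right)+o(g).
\eeq
\item[b)] In case {\rm(C)}, the roots converge to distinct real points $x_j$, at which $\rho_j=|v(x_j)|/\pi>0$. Moreover,
\beq\label{lawC}
\log\eta_j=-\frac{1+o(1)}{g\rho_j},\qquad dm=\frac{v(x)}{\pi}\prod_j\sgn(x-x_j)\,dx .
\eeq
\end{itemize}
In both cases, the mean square of the gap function is ${\cal D}=(1+o(1))\sum_j\eta_j^2$.
\end{theorem}

\begin{proof}
Let $K_{\infty,\nu}$ be the Cauchy transform of $f_\nu\mu_\nu$. For fixed $\lambda\in\Cp$ and large $b$, Theorem~\ref{averaging} and (\ref{tail}) give
\[
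\limsup_{\nu\to0}|K_{\infty,\nu}-(y(\lambda,b)-b)|\le2M^2/(bs^2).
\]
So $K_{\infty,\nu}$ as $\nu\to0$, and $y-b$ as $b\to\infty$, have a common limit $K_\infty$. The measures $f_\nu\mu_\nu$ have bounded variation and support. They therefore converge weakly to a measure $m$ with Cauchy transform $K_\infty$.

{\it Continuous spectrum.} The function $v$ vanishes outside $[-D,D]$ and has at most logarithmic singularities, so $v\in L^4$. For every monic polynomial $Z$ of degree $N$,
\beq\label{schwarz}
Z(\lambda)Y(\lambda)=b+\frac1\pi\int\frac{v(x)Z(x)}{\sqrt{R(x)}}\,\frac{dx}{x-\lambda}.
\eeq
For real $Z$ this is the Schwarz formula, and the general case follows by taking affine combinations. With $Z=\prod(\lambda-\bar E_j)$ we have $|Z|=\sqrt R$ on the real axis. H\"older's inequality then gives, with $C$ independent of $b$,
\beq\label{Fbound}
|F-b|\le Cs^{-1/4},\qquad |y|\le|F|\le b+Cs^{-1/4}.
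\eeq
In particular, $d_b$ extends continuously to the whole real axis.

Put $a_j=\Re E_j$. Subtract two cases of (\ref{schwarz}) whose polynomials differ by $\prod_{i\ne j}(\lambda-a_i)$, and let $\lambda\to\infty$. This yields $N$ gap equations,
\beq\label{gap}
b=-\frac1\pi\int\frac{v(x)}{|x-E_j|}\prod_{i\ne j}\frac{x-a_i}{|x-E_i|}\,dx .
\eeq
By H\"older's inequality, $b\le C\eta_j^{-1/4}$, so $\eta_j=O(b^{-4})$. Then (\ref{Fbound}) gives $d_b(E_j,a_j)\to0$.

The roots lie within $4M/b$ of $[-D,D]$. Let $(x_j)$ be a limit point of $(a_j)$. By Lemma~\ref{isotopy}, $d_0(E_j(b_0),x_j)=0$. The $x_j$ are distinct because the roots are separated. By (\ref{cap}), they lie outside the intervals $J$, so $v$ is continuous and nonzero at each of them.

For fixed $\lambda$ we have $y-F\to0$. Passing to the limit in (\ref{schwarz}) gives the formula for $m$ in (\ref{lawC}). That formula determines the set $\{x_j\}$, and the condition $d_0(E_j(b_0),x_j)=0$ fixes the labels. Hence $E_j\to x_j$.

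In (\ref{gap}), the integral outside any neighborhood of $x_j$ stays bounded. Inside it, $\int dx/|x-E_j|=2\log(1/\eta_j)+O(1)$. Shrinking the neighborhood gives $b=2\rho_j\log(1/\eta_j)(1+o(1))$, which proves b).

{\it Discrete spectrum.} Apply Theorem~\ref{averaging} to the $n$-level system itself. By compactness, $Q(\cdot,b)$ is the spectral function of some configuration of its $n$ spins, and (\ref{tail}) holds with $\delta$ the distance to the levels. By (\ref{far}), the components $S_j^z$ of these configurations tend to $f_j$.

In the variable $z=b(\lambda-\epsilon_j)$, the function $Q/b^2$ tends to $1-2w_jf_j/z+w_j^2/z^2$. Hurwitz's theorem gives (\ref{lawD}). If $f_j=\pm1$, then $d_b(E_j,\Re E_j)\le Cb\eta_j\to0$, which contradicts (\ref{cap}). This proves a).

{\it The final distribution.} We use a standard fact about holomorphic quadratic differentials in a simply connected domain \cite{Strebel}. An arc transverse to the trajectories minimizes $\int|\theta_b|$ among paths with the same ends. The reason is that each non-critical trajectory through the arc is a cross-cut which meets it only once, and so separates its ends.

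Let $x$ be different from the limits of the roots. Consider the vertical rays starting at $x+ib^{-2}$ and $D+1+ib^{-2}$. On them, $|y-b|\le C(1+s^{-1/4})$ for large $b$. In case (D) this follows from (\ref{tail}). In case (C) it follows from (\ref{Fbound}), since $y={\cal B}^{1/2}F$ and ${\cal B}=1+O(b^{-4})$ on the rays.

Hence $\Re y>0$ on both rays, and they are transverse to the trajectories. The segments joining them to the real axis contribute $O(1/b)$ to $d_b$. Therefore
\beq
U(x)=\Im\int_{x+ib^{-2}}^{D+1+ib^{-2}}(y-b)\,d\lambda+O(1/b),
\eeq
where the path goes up to height one, across, and down. By dominated convergence, the right side tends to $\Im\int_x^{D+1}K_\infty\,d\lambda=\pi\,m((x,\infty))$. This proves (\ref{final}).

{\it The gap function.} Put $\eta=\max\eta_j$. In both cases the $a_j=\Re E_j$ have distinct limits. Write $P=\prod_j(\lambda-a_j)\,[1+\sum_jc_j/(\lambda-a_j)]$ with real $c_j$. On and outside fixed small circles about the limits of the $a_j$,
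\beq
\frac{\prod_j(\lambda-a_j)}{\sqrt R}=1-\sum_j\frac{\eta_j^2}{2(\lambda-a_j)^2}+O(\eta^4).
\eeq
The period of $dp$ over each circle is imaginary by symmetry and real by normalization, so it vanishes. This gives $c_j=O(\eta^2)\max|c_i|+O(\eta^4)$, whence $c_j=O(\eta^4)$. The coefficient of $\lambda^{-2}$ then gives ${\cal D}=\sum\eta_j^2+O(\eta^4)$.
\end{proof}

Thus, in the continuum, each cut ends at a Fermi point of the final distribution, where the density of $m$ changes sign. It closes like a BCS gap whose density of states is the jump parameter $\rho_j$.

\paragraph*{Examples} The ground state of a flat band of density $\rho$ satisfies (C), with $N=1$ and $v=-\pi\rho$. Equation (\ref{gap}) is then the usual gap equation.

The hypotheses are also met in every genus. Take $n$ spins in the $xy$ plane, with distinct weights and large $b_0$. Near $\epsilon_j$ we have $q_0/b_0^2\to1+w_j^2/z^2$, so the roots are simple and the vertical ray above each is transverse. The limit (\ref{height}), with $E_j$ in place of $x$, tends to $-\pi w_j/2$. Hence the roots are separated. Now spread each level uniformly over a sufficiently narrow band. These properties persist, and near the $j$th band $\pm y_0$ differs from the Cauchy transform of that band by a bounded amount. The resulting state satisfies (C), with $N=n$.

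\paragraph*{Scope} Theorem~\ref{averaging} gives no rate of convergence, and it stops at a collision of roots. The symmetric elliptic configuration of \cite{T}, with two roots on the positive imaginary axis, is not separated. For it, the Whitham equation is justified up to a collision, while Theorem~\ref{exact} holds without restriction. Perturbations which move the levels non-affinely, such as independent noise on each level, are not covered.

\appendix

\section{Estimates for the modulation equation}

\paragraph*{Proof of Lemma~\ref{ode}} By Rouch\'e's theorem, ${\cal U}$ is open and the roots $E_j$ are locally Lipschitz functions of $Q$. The map $Q\mapsto F^2=Q/{\cal B}$ is locally Lipschitz into the weighted supremum norm. This is clear outside small discs about the roots, and it follows inside them from the maximum principle. Locally in ${\cal U}$, $|F|^2$ is comparable to $\omega$. So the values of $F$ for $Q$ and $Q'$ differ by at most $C\omega^{1/2}\|Q-Q'\|$.

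The coefficients of $P$ solve a nondegenerate real linear system, so they depend smoothly on the roots. Hence $P/\prod(\lambda-\bar E_j)$ is bounded on $\Cp$ and locally Lipschitz in the supremum norm. The product of this function and $F$ is $PY$. \hfill$\square$

\paragraph*{Proof of Lemma~\ref{ident}} Identify the two double covers through $y=Y\sqrt R$. The function $\gamma-\Gamma$ is odd and harmonic, so $|\gamma-\Gamma|$ is subharmonic in $\Cp$ minus the roots. It is at most $2s$. It is also bounded at infinity, where its gradient is $O(\lambda^{-2})$. The maximum principle, with finitely many exceptional points, gives $\gamma=\Gamma$. Hence $\ell/y=P/\sqrt R$. \hfill$\square$

\paragraph*{Proof of Lemma~\ref{apriori}} We first show that every averaged pair satisfies
\beq\label{local}
|\ell(\lambda)|^2\le C\sup_{|\lambda'-\lambda|<s/4}|q(\lambda')|,
\eeq
with an absolute constant. Let $H$ be the supremum, and put $z=4(\lambda'-\lambda)/s$. Let $k$ be the number of roots of $q$ in $|z|\le1/2$, counted with multiplicity. Dividing by their Blaschke factors in the unit disc shows that $|q|\le H(4/5)^k$ for $|z|\le1/2$.

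Some circle $|z|=r<1/2$ stays at distance at least $1/(4k+4)$ from these roots and from $|z|=1/2$. Around each of its points there is a root-free disc of that radius, in which $\gamma$ is harmonic and $|\gamma|\le5s/4$. The interior gradient estimate gives $|\ell/y|=|\nabla\gamma|\le C(k+1)$ on the circle. By the maximum principle, $|\ell(\lambda)|^2\le C(k+1)^2(4/5)^kH$, which proves (\ref{local}).

Next, $\log\omega$ is a nonnegative harmonic function. By Harnack's inequality, $\omega(\lambda')\le\omega(\lambda)^{5/3}$ on the disc in (\ref{local}). For $\tau>0$ put $\omega_\tau=\omega+\tau s^{-2}$. Then $\omega_\tau(\lambda')\le3\,\omega_\tau(\lambda)^{5/3}$ on that disc.

By hypothesis, $H_\tau(T)=\sup|q(\cdot,T)|/\omega_\tau$ is locally bounded in $T$. From (\ref{local}),
\beq
|\p_Tq|\le CH_\tau^{1/2}\omega_\tau^{5/6},\qquad
H_\tau(T)\le\|q_0\|+C\left|\int_0^TH_\tau^{1/2}\,dT'\right|,
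\eeq
where $C$ does not depend on $\tau$. So $H_\tau$ is bounded on the whole interval, uniformly in $\tau$. Integrating the first inequality and letting $\tau\to0$ gives (\ref{lip}). \hfill$\square$

\subsection*{References}

\begin{thebibliography}{99}

\bibitem{Richardson} R.~W. Richardson. {\em Phys. Lett.}, 3:277, 1963.

\bibitem{Gaudin} M.~Gaudin. Diagonalisation d'une classe d'Hamiltoniens de spin. {\em J. Physique}, 37, 1976.

\bibitem{Anderson} P.~W. Anderson. Random-phase approximation in the theory of superconductivity. {\em Phys. Rev.}, 112:1900, 1958.

\bibitem{BLS} R.~A. Barankov, L.~S. Levitov, and B.~Z. Spivak. {\em Phys. Rev. Lett.}, 93:160401, 2004.

\bibitem{YAKE} E.~A. Yuzbashyan, B.~L. Altshuler, V.~B. Kuznetsov, and V.~Z. Enolskii. Nonequilibrium Cooper pairing in the nonadiabatic regime. arXiv:cond-mat/0505493.

\bibitem{YTA} E.~A. Yuzbashyan, O.~Tsyplyatyev, and B.~L. Altshuler. Relaxation and persistent oscillations of the order parameter in the non-stationary BCS theory. arXiv:cond-mat/0511621.

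\bibitem{YDGF} E.~A. Yuzbashyan, M.~Dzero, V.~Gurarie, and M.~S. Foster. Quantum quench phase diagrams of an $s$-wave BCS-BEC condensate. {\em Phys. Rev. A}, 91:033628, 2015.

\bibitem{T} R.~Teodorescu. Relaxation of nonlinear oscillations in BCS superconductivity. arXiv:nlin/0512060.

\bibitem{Takasaki} K.~Takasaki. Spectral curves and Whitham equations in isomonodromic problems of Schlesinger type. {\em Asian J. Math.}, 2:1049, 1998.

\bibitem{Krichever} I.~Krichever. Isomonodromy equations on algebraic curves, canonical transformations and Whitham equations. {\em Mosc. Math. J.}, 2:717, 2002.

\bibitem{SYCPS} N.~A. Sinitsyn, E.~A. Yuzbashyan, V.~Y. Chernyak, A.~Patra, and C.~Sun. Integrable time-dependent quantum Hamiltonians. {\em Phys. Rev. Lett.}, 120:190402, 2018.

\bibitem{Y18} E.~A. Yuzbashyan. Integrable time-dependent Hamiltonians, solvable Landau-Zener models and Gaudin magnets. arXiv:1802.01571.

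\bibitem{ZWPY} A.~Zabalo, A.-K. Wu, J.~H. Pixley, and E.~A. Yuzbashyan. Nonlocality as the source of purely quantum dynamics of BCS superconductors. arXiv:2208.07320.

\bibitem{Barik} S.~Barik, L.~Bakker, V.~Gritsev, J.~Min\'a\v{r}, and E.~A. Yuzbashyan. Higher spin Richardson-Gaudin model with time-dependent coupling: exact dynamics. arXiv:2507.10856.

\bibitem{Kattel} P.~Kattel, A.~Zhakenov, N.~Andrei, and E.~Yuzbashyan. Exact solution of the time-dependent Schr\"odinger equation for a three-component pairing model with $1/t$ coupling. arXiv:2612.00212.

\bibitem{AK} F.~V. Andreev and A.~V. Kitaev. Connection formulae for asymptotics of the fifth Painlev\'e transcendent on the imaginary axis: I. arXiv:1904.06741.

\bibitem{Shimomura} S.~Shimomura. Three-parameter solutions of the PV Schlesinger-type equation near the point at infinity and the monodromy data. arXiv:1804.10369.

\bibitem{Kennes} D.~M. Kennes. The adiabatically deformed ensemble: engineering non-thermal states of matter. arXiv:1703.00925.

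\bibitem{LM} P.~Lochak and C.~Meunier. {\em Multiphase Averaging for Classical Systems}. Springer, 1988.

\bibitem{JMU} M.~Jimbo, T.~Miwa, and K.~Ueno. {\em Physica D}, 2:306, 1981.

\bibitem{Wasow} W.~Wasow. {\em Asymptotic Expansions for Ordinary Differential Equations}. Interscience, 1965.

\bibitem{K88} I.~M. Krichever. Method of averaging for two-dimensional ``integrable'' equations. {\em Funct. Anal. Appl.}, 22:200, 1988.

\bibitem{FFM} H.~Flaschka, M.~G. Forest, and D.~W. McLaughlin. Multiphase averaging and the inverse spectral solution of the Korteweg-de Vries equation. {\em Comm. Pure Appl. Math.}, 33:739, 1980.

\bibitem{JM} R.~Johnson and J.~Moser. The rotation number for almost periodic potentials. {\em Comm. Math. Phys.}, 84:403, 1982.

\bibitem{Strebel} K.~Strebel. {\em Quadratic Differentials}. Springer, 1984.

\bibitem{Moser} J.~Moser. On the volume elements on a manifold. {\em Trans. Amer. Math. Soc.}, 120:286, 1965.

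\end{thebibliography}

\end{document}
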